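\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\varepsilon}
\newcommand{\pOm}{\partial\Omega}
\newcommand{\Ov}{\overline{\Omega}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{The critical dimension for extremal solutions of cooperative elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the extremal solutions $u^*$ of the system
\[ -\Delta u_i=\lambda_iF_i(u_1,\dots,u_m)\quad\mbox{in }\Omega,\qquad 1\le i\le m, \]
with zero Dirichlet data on a smooth bounded convex domain of $\R^N$. The nonlinearity is positive, nondecreasing, superlinear and fully coupled. We assume no gradient or Hamiltonian structure, no convexity and no upper bound on the growth. We prove that $\Delta u^*$ has bounded variation in every dimension and that $u^*$ is bounded for $N\le3$. An example in $\R^4$ shows that this is optimal. If the $F_i$ are convex, or if $\Omega$ is a ball, then $u^*$ is also bounded for $N=4$. This is optimal even for pure exponentials: for every large $m$ and every $N\ge5$, the Gelfand system $-\Delta u_i=\lambda_ie^{u_{i+1}}$, $i\in\mathbb Z/m\mathbb Z$, has an unbounded extremal solution in the unit ball. For one or two equations its extremal solutions are known to be bounded up to dimension nine.
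\end{abstract}

\maketitle

\noindent{\it\footnotesize 2020 Mathematics Subject Classification}. {\scriptsize 35J57, 35B65, 35B35.}

\section{Introduction}

This paper is concerned with the system
\[
(P)_\Lambda\qquad\left\{\begin{array}{rcll}
-\Delta u_i&=&\lambda_iF_i(u_1,\dots,u_m)&\mbox{in }\Omega,\\
u_i&=&0&\mbox{on }\pOm,
\end{array}\right.\qquad 1\le i\le m,
\]
where $\Omega$ is a smooth bounded domain in $\R^N$, $N\ge2$, and $\Lambda=(\lambda_1,\dots,\lambda_m)\in(0,\infty)^m$. Inequalities between vectors are understood componentwise, and all solutions are nonnegative. Our standing assumption is
\[
(M)\qquad\begin{array}{l}
F\in C^2([0,\infty)^m;\R^m),\quad F(0)>0,\quad \partial_jF_i\ge0\ \mbox{ for all }i,j,\\[2pt]
\mbox{the matrix $DF(0)$ is irreducible, and $|F(t)|/|t|\to\infty$ as $|t|\to\infty$.}
\end{array}
\]

For a single equation $-\Delta u=\lambda f(u)$, the minimal solutions increase, as $\lambda$ approaches a critical value, to a weak solution $u^*$ called the extremal solution. The question of its boundedness \cite{BV} has been answered in the following steps.
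\begin{itemize}
\item (\cite{CR,JL}) For $f(u)=e^u$ it is bounded when $N\le9$, and it equals $-2\log|x|$ in the unit ball when $N\ge10$.
\item (\cite{Nedev,Cabre,CC}) It is bounded when $f$ is convex and $N\le3$, when $\Omega$ is convex and $N\le4$, and when $\Omega$ is a ball and $N\le9$.
\item (\cite{CFRS}) It is bounded when $f$ is convex and $N\le9$, in every smooth domain.
\end{itemize}

Extremal solutions of systems were introduced by Montenegro \cite{Mont} for $m=2$; see \cite{CSM} for general $m$. Fix a ray $\Lambda=\lambda\sigma$ with $\sigma\in(0,\infty)^m$. Replacing $F_i$ by $\sigma_iF_i$, we may write the system as $-\Delta u=\lambda F(u)$. Let $\lambda^*\in(0,\infty)$ be the supremum of those $\lambda$ for which it has a classical solution. For $\lambda<\lambda^*$, monotone iteration from $0$ produces the minimal solution $u_\lambda$, which lies below every nonnegative classical supersolution and increases with $\lambda$. The extremal solution on the ray is
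\[ u^*:=\lim_{\lambda\nearrow\lambda^*}u_\lambda . \]
If it is bounded, then it is the minimal classical solution for $\lambda=\lambda^*$. Its regularity was left open in \cite{Mont}, and the results obtained since concern systems of special form.
\begin{itemize}
\item Cowan and Fazly \cite{CF} studied the two systems
\[
(G)\quad -\Delta u=\lambda f'(u)g(v),\ \ -\Delta v=\gamma f(u)g'(v),\qquad\quad
(H)\quad -\Delta u=\lambda f(u)g'(v),\ \ -\Delta v=\gamma f'(u)g(v).
\]
In convex domains with $N\le3$, they proved boundedness for $(G)$ when $f,g,f',g'$ are convex and $f'',g''\to\infty$, and for $(H)$ when $g$ is a power and $\inf f''>0$. For $(G)$ in a ball they reached $N\le9$. The case of $(H)$ with general $f$ and $g$ was left open there.
\item Costa, de Souza and Montenegro \cite{CSM} treated a class of gradient systems of $m$ equations in convex domains with $N\le3$.
\item For $-\Delta u=\lambda e^v$, $-\Delta v=\gamma e^u$, boundedness for $N\le9$ is due to Dupaigne, Farina and Sirakov \cite{DFS} and to D\'avila and Goubet \cite{DG}, after work of Cowan \cite{Co1}. For powers see \cite{Co2,Haj}.
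\item For $-\Delta u=\lambda f(v)$, $-\Delta v=\gamma f(u)$, Aghajani and Cowan \cite{AC} reached $N\le4$ under two-sided bounds on $ff''/f'^2$, and $N\le9$ when this quotient has a positive limit.
\end{itemize}

These results suggest that nine might remain the critical dimension for systems, at least for exponentials. We show that it does not, and we determine the critical dimension for the whole class $(M)$ in convex domains.
\begin{itemize}
\item Every extremal solution is bounded if $N\le3$, and this fails for $N=4$ (Theorems \ref{three} and \ref{example}).
\item If the $F_i$ are convex or $\Omega$ is a ball, every extremal solution is bounded if $N\le4$ (Theorem \ref{four}). This fails for every $N\ge5$, already for $F_i(u)=e^{u_{i+1}}$ in a ball (Theorem \ref{gelfand}).
\end{itemize}

The proofs rest on the stability of minimal solutions, in the following form.

\begin{thm*}[\cite{Mont,CSM,Sweers}]
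Let $0<\lambda<\lambda^*$ and $A:=\lambda DF(u_\lambda)$, so that $A_{ij}=\lambda\partial_jF_i(u_\lambda)$. There are $\eta\ge0$ and $\zeta,\psi\in C^2(\Ov;\R^m)$, positive in $\Omega$ and zero on $\pOm$, such that
\[ -\Delta\zeta=A\zeta+\eta\zeta,\qquad -\Delta\psi=A^T\psi+\eta\psi\qquad\mbox{in }\Omega. \]
\end{thm*}

We recall the reason. The matrix $A$ is nonnegative, and it is irreducible near $\pOm$, so both operators have positive principal eigenfunctions \cite{Sweers}. Pairing the two eigenfunctions shows that the eigenvalues agree. If $\eta<0$, then by Taylor's formula and Hopf's lemma $u_\lambda-\E\zeta$ is a nonnegative supersolution for small $\E>0$, which contradicts minimality.

We write $\delta(x)=\operatorname{dist}(x,\pOm)$, and $\varphi>0$ denotes a first Dirichlet eigenfunction of $-\Delta$, with eigenvalue $\mu_1$. In the estimates for minimal solutions, $u=u_\lambda$ with $\lambda^*/2<\lambda<\lambda^*$, and the positive constants $c,C$ do not depend on $\lambda$.

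\begin{remark}\rm
Testing the system with $\varphi$ and using superlinearity gives $\int\delta|F(u)|\le C$, and hence $\int|u|\le C$. Suppose that $\Omega$ is convex. By the moving plane method for cooperative systems \cite{Troy}, each $u_i$ is nondecreasing near $\pOm$ along a fixed cone of inward directions. The $L^1$ bound then becomes a uniform bound in a fixed neighbourhood of $\pOm$; see \cite{DLN} and \cite[Remark 2.1]{CF}. Elliptic estimates now give $\E_0>0$ such that
\begin{equation}\label{bdry}
|u|\le C\delta\ \mbox{ and }\ |\nabla u|\le C\quad\mbox{in }\{\delta<\E_0\},\qquad\quad \int_\Omega|F(u)|+|\nabla u|\le C.
\end{equation}
Convexity of $\Omega$ is used only here.
\end{remark}

The works quoted above turn stability into a quadratic inequality. For a nonsymmetric matrix $A$, this keeps only the geometric mean of the off-diagonal entries. We use instead an $L^1$ inequality, which controls every entry of $A$ and needs no symmetry.

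\begin{lemma}\label{key}
Let $\Omega$ be convex and let $F$ satisfy $(M)$. If $w:\Ov\to[0,\infty)^m$ is Lipschitz and $-\Delta w\le Aw$ weakly in $\Omega$, then
\begin{equation}\label{keyineq}
\sum_{i,j}\int_\Omega A_{ij}w_j\le C\left(\|w\|_{L^1(\Omega)}+\|w\|_{L^\infty(\pOm)}\right).
\end{equation}
\end{lemma}

\begin{proof}
Normalize the function $\psi$ of Theorem A so that the largest of the numbers $s_j:=\int\psi_j\varphi$ is $1$. Each $\psi_j$ is superharmonic and $\int\varphi(-\Delta\psi_j)=\mu_1s_j$. Hence $\eta\le\mu_1$, and the uniform Hopf lemma \cite[Lemma 3.2]{BC} gives $\psi_j\ge cs_j\varphi$.

If $\partial_jF_i(0)>0$, then by \eqref{bdry} we have $A_{ij}\ge c$ in a fixed neighbourhood of $\pOm$. Therefore $\mu_1s_j\ge\int A_{ij}\psi_i\varphi\ge cs_i$. By irreducibility all the $s_j$ are bounded below, and so
\[ \Psi_j:=\psi_j-c_0\varphi\ge0\qquad\mbox{for all $j$,} \]
with $c_0>0$ independent of $\lambda$.

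From $\int\delta(-\Delta\psi_j)\le C$ we get $\|\psi\|_{L^1}\le C$. In $\{\delta<\E_0\}$ we have $-\Delta\psi_j\le C|\psi|$. It follows that
\[ \int_{\pOm}|\partial_\nu\Psi_j|\le\int_{\pOm}|\partial_\nu\psi_j|=\int_\Omega-\Delta\psi_j\le C. \]
Now test $-\Delta w\le Aw$ with $\Psi$ and integrate by parts. Since $-\Delta\Psi_j\ge(A^T\psi)_j-c_0\mu_1\varphi$, we obtain
\[
\int_\Omega w\cdot A^T\psi-c_0\mu_1\sum_j\int_\Omega\varphi w_j+\int_{\pOm}w\cdot\partial_\nu\Psi\le\int_\Omega\psi\cdot Aw-c_0\sum_{i,j}\int_\Omega\varphi A_{ij}w_j .
\]
The first terms on the two sides cancel. This proves \eqref{keyineq} with the weight $\varphi$ on the left. The weight can be removed because $A$ is bounded in $\{\delta<\E_0\}$.
\end{proof}

Section 2 treats general nonlinearities and Section 3 treats the Gelfand system. Two questions are not settled here. We do not treat nonconvex domains. Also, our example in $\R^4$ has seven equations, and we do not know whether two would suffice.

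\section{General nonlinearities}

Our first theorem assumes nothing on $F$ beyond $(M)$.

\begin{thm}\label{three}
Let $\Omega\subset\R^N$ be a smooth bounded convex domain, let $F$ satisfy $(M)$, and let $u^*$ be any extremal solution of $(P)_\Lambda$. Then $F(u^*)\in BV(\Omega)$. If $N\le3$, then $u^*$ is bounded.
\end{thm}

The restriction on the dimension cannot be relaxed.

\begin{thm}\label{example}
There are a smooth bounded uniformly convex domain $\Omega\subset\R^4$ and a nonlinearity $F$ satisfying $(M)$, with $m=7$, for which $(P)_\Lambda$ has an unbounded extremal solution.
\end{thm}

Either convexity of $F$ or radial symmetry gains one more dimension.

\begin{thm}\label{four}
Let $\Omega$, $F$ and $u^*$ be as in Theorem \ref{three}, with $N\ge3$.
\begin{enumerate}
\item If every $F_i$ is convex, then $\displaystyle\sup_{y\in\Omega}\int_\Omega\frac{|F(u^*)|}{|x-y|^2}\,dx<\infty$.
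\item If $\Omega=B_1$, then $\displaystyle\int_{B_1}\frac{|F(u^*)|}{|x|^2}\,dx<\infty$.
\end{enumerate}
In both cases $u^*$ is bounded if $N\le4$.
\end{thm}

\begin{remark}\rm
Let $f,g$ be smooth, increasing, convex and superlinear, with $f(0)=g(0)=1$ and $f'(0),g'(0)>0$. Then $(G)$ satisfies $(M)$. So does $(H)$ if also $f''(0),g''(0)>0$. Theorem \ref{three} thus gives the result for $(H)$ with general $f$ and $g$ that was missing in \cite{CF}, and it removes the extra assumptions made there for $(G)$.
\end{remark}

Theorems \ref{three} and \ref{four} follow by applying Lemma \ref{key} to suitable subsolutions of the linearized system. For a single equation, $|\nabla u|$, $u_r$ and $f(u)$ are the functions used in the quadratic stability inequality in \cite{Cabre}, \cite{CC} and \cite{Nedev}, respectively.

The next lemma is needed for Theorem \ref{example}. In a suitable convex domain, some components of a monotone system can serve as local coordinates.

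\begin{lemma}\label{coord}
There are a smooth bounded uniformly convex domain $\Omega\subset\R^4$ and smooth positive functions $G_3,\dots,G_6$ on $[0,\infty)^2$, with positive and bounded first derivatives, such that the following holds. Let $V=(V_1,\dots,V_6)$ solve
\begin{equation}\label{triang}
-\Delta V_1=8,\qquad-\Delta V_2=1+V_1,\qquad-\Delta V_k=G_k(V_1,V_2)\quad(3\le k\le6)
\end{equation}
in $\Omega$, with $V=0$ on $\pOm$. Then, for some $\theta>0$, the function $S:=V_1+\theta(V_3+\dots+V_6)$ has a unique maximum point $x_0$ in $\Ov$, and $\nabla V_3(x_0),\dots,\nabla V_6(x_0)$ are linearly independent.
\end{lemma}

\begin{proof}
Choose a smooth function $\chi$ on $[-1,1]$, vanishing outside a small neighbourhood of $1$, such that $\max\chi=1$ and $\omega\mapsto\chi(\omega_1)$ is orthogonal on $S^3$ to the spherical harmonics of degrees $0$ and $1$. Put $Y(\omega)=\sum_{k=1}^4k\chi(\omega_k)$; the four terms have disjoint supports. Let $\beta_j\ge0$, $1\le j\le4$, be smooth and positive exactly on $(j-\frac12,\infty)$. The $k$-th coordinate of the vector
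\[ \int_{S^3}\beta_j(Y(\omega))\,\omega\,d\omega \]
is zero for $k<j$ and positive for $k\ge j$. These four vectors are therefore independent, and they stay so under a uniformly small change of $Y$. Truncating the expansion of $Y$, we find a harmonic polynomial $H=\sum_{l\ge2}H_l$, with $H_l$ homogeneous of degree $l$, such that they are independent when $Y(\omega)$ is replaced by $H(\omega/2)$.

Set
\[ h=\sum_{l\ge2}\frac{12(l+2)}{l-1}H_l,\qquad V_1=1-|x|^2+\E h,\qquad\Omega=\{x\in B_2:V_1>0\}. \]
For small $\E>0$, the function $V_1$ is uniformly concave with its maximum at $0$, it satisfies $-\Delta V_1=8$, and $\Omega$ is a uniformly convex smooth perturbation of $B_1$. Define $V_2$ by \eqref{triang}. From $|\nabla V_1|^2=4-4V_1+4\E(h-x\cdot\nabla h)+O(\E^2)$ we compute
\[
-\Delta\Big(\frac{V_1}6+\frac{V_1^2}{24}-V_2\Big)=\E\sum_l4(l+2)H_l+O(\E^2)=-\E\Delta(V_1H)+O(\E^2).
\]
Hence, by the maximum principle,
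\[ \Theta:=\frac1\E\Big(\frac{V_1}6+\frac{V_1^2}{24}-V_2\Big)=V_1H+O(\E)\qquad\mbox{uniformly in }\Omega. \]

Let $\xi\ge0$ be a smooth bump function supported near $3/4$, and let $y_j$ solve $-\Delta y_j=\xi(V_1)\beta_j(\Theta/V_1)$ with zero boundary values. By the formula for the Green function of the ball, $\nabla y_j(0)$ converges as $\E\to0$ to a fixed positive multiple of
\[ \int_0^1\xi(1-r^2)(1-r^4)\int_{S^3}\beta_j(H(r\omega))\,\omega\,d\omega\,dr . \]
These limits are independent if the support of $\xi$ is small enough. Fix such a $\xi$, and then $\E$, so that the four vectors $\nabla y_j(0)$ are independent.

Since $\Theta$ is a polynomial in $V_1$ and $V_2$, we can write $-\Delta y_j=g_j(V_1,V_2)$ with $g_j\in C_c^\infty(\R^2)$. Put $G_{j+2}(s,t)=g_j(s,t)+K(1+s+t)$. For large $K$ these functions have the required signs. The determinant of $\nabla V_3(0),\dots,\nabla V_6(0)$ is an affine function of $K$ which is nonzero at $K=0$, so we can choose a large $K$ for which it is nonzero. Finally, for small $\theta>0$ the function $S$ is uniformly concave, and its maximum point is close to $0$.
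\end{proof}

\noindent\textbf{Proof of Theorem \ref{three}.}
Let $w_i=|\nabla u_i|$. By Kato's inequality,
\[ -\Delta w_i\le|\nabla\Delta u_i|=\lambda|\nabla(F_i(u))|\le\sum_jA_{ij}w_j . \]
By \eqref{bdry}, $w$ is bounded in $L^1(\Omega)$ and in $L^\infty(\pOm)$. Lemma \ref{key} gives
\[ \int_\Omega|\nabla(F_i(u))|\le C. \]
Letting $\lambda\nearrow\lambda^*$, we get $F(u^*)\in BV(\Omega)$. Hardy's inequality $(N-1)\int|\phi|/|x-y|\le\int|\nabla\phi|$, applied to $\phi=F_i(u)-F_i(0)\in W_0^{1,1}(\Omega)$, yields
\begin{equation}\label{hardy}
\int_\Omega\frac{F_i(u)}{|x-y|}\,dx\le C\qquad\mbox{for all }y\in\Omega.
\end{equation}
For $N\le3$ the Green function of $\Omega$ is at most $C/|x-y|$. Hence $u\le C$, and $u^*$ is bounded. \hfill$\Box$

\medskip

\noindent\textbf{Proof of Theorem \ref{four}.}
Write $f=F(u)$. It is enough to prove the integral bounds for $u$, uniformly in $\lambda$. For $N=4$ they imply boundedness, because the Green function is at most $C|x-y|^{-2}$ and, in case (2), each $u_i$ is largest at the origin.

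(1) By convexity,
\[ -\Delta f_i=\sum_jA_{ij}f_j-\sum_kD^2F_i(u)(\partial_ku,\partial_ku)\le(Af)_i , \]
and $f=F(0)$ on $\pOm$. So Lemma \ref{key} gives $\|Af\|_{L^1}\le C$. Let $Z$ solve $-\Delta Z=Af$ with $Z=F(0)$ on $\pOm$. Then $Z$ is superharmonic, $Z\ge f$ and $\|Z\|_{L^1}\le C$. Moreover $-\Delta Z\le AZ$, and a second application of the lemma gives
\[ \|AZ\|_{L^1}\le C. \]

For $B_r(x)\subset\Omega$, let $[\phi]_r(x)$ denote the mean of $\phi$ over $B_r(x)$. For $s\le r$, the mean of $u$ over $\partial B_s(x)$ has $s$-derivative $-\frac{\lambda s}N[f]_s(x)$, and $[f]_s(x)\le[Z]_s(x)\le Z(x)$. Hence
\[ [u]_r(x)\ge u(x)-\frac{\lambda r^2}{2N}Z(x). \]
Now average the inequality $f(z)\ge f(x)+DF(u(x))(u(z)-u(x))$ over $z\in B_r(x)$. Since $DF\ge0$, we get the pointwise bound
\begin{equation}\label{point}
f(x)\le[f]_r(x)+\frac{r^2}{2N}(AZ)(x).
\end{equation}

Fix $i$ and put $I(y)=\int_\Omega f_i|x-y|^{-2}dx$, which is finite since $N\ge3$. If $\delta(y)<\E_0/2$, then $I(y)\le C$ by \eqref{bdry}. Otherwise, choose $K=K(N)$ so that $N(K+1)^2\le K^N$, and put $r_1=\E_0/(2K+2)$. For $x\in B_{r_1}(y)$ we use \eqref{point} with $r=K|x-y|$. Since $B_r(x)\subset B_{(K+1)|x-y|}(y)\subset\Omega$, Fubini's theorem gives
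\[
\int_{B_{r_1}(y)}\frac{[f_i]_{K|x-y|}(x)}{|x-y|^2}\,dx\le\frac1{|B_1|K^N}\int_\Omega f_i(z)\int_{|x-y|>\frac{|z-y|}{K+1}}\frac{dx}{|x-y|^{N+2}}\,dz=\frac{N(K+1)^2}{2K^N}I(y).
\]
Therefore
\[ I(y)\le\frac12I(y)+\frac{K^2}{2N}\|AZ\|_{L^1}+r_1^{-2}\|f\|_{L^1}, \]
and so $I(y)\le C$.

(2) The minimal solution is radial and decreasing in $r=|x|$. Put
\[ w(x):=-\frac{u_r}r=\lambda\int_0^1s^{N-1}f(sx)\,ds . \]
The integral formula shows that $w$ is $C^2$ and nonincreasing in $r$. Differentiating the system gives $-w_{rr}-\frac{N+1}rw_r=Aw$, and so
\[ -\Delta w=Aw+\frac2rw_r\le Aw. \]
The function $w$ is bounded on $\partial B_1$ by \eqref{bdry}, and $\int w=\lambda\int f\log(1/|x|)\le C$ by \eqref{hardy}. Since $Aw=-\lambda f_r/r$, Lemma \ref{key} and an integration by parts give
\[ (N-2)\int_{B_1}\frac{f-F(0)}{|x|^2}=\int_{B_1}\frac{-f_r}{|x|}\le C. \]
\hfill$\Box$

\medskip

\noindent\textbf{Proof of Theorem \ref{example}.}
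Take $\Omega$, $G_k$, $V$, $S$ and $x_0$ from Lemma \ref{coord}, and let $\G$ be the Green operator of $\Omega$. Put $J=\{1,3,4,5,6\}$, $b_j=V_j(x_0)>0$ and
\[ d(t)=\Big(\sum_{j\in J}(b_j-t_j)_+^4\Big)^{1/4},\qquad t\in\R^6 . \]
The function $d$ is Lipschitz and nonincreasing, and it is $C^3$ where it is positive. In this proof, the constants $c,C$ do not depend on the large parameter $M$ or the small parameter $\kappa$ introduced in Step 2.

Step 1. The five vectors $\nabla V_j(x_0)$, $j\in J$, span $\R^4$, and a combination of them with positive coefficients vanishes. Hence $\max_{j\in J}(-\nabla V_j(x_0)\cdot e)\ge c|e|$ for all $e\in\R^4$. For the same reason, the map $(x,a)\mapsto(V_j(x)+a)_{j\in J}$ has an invertible differential at $(x_0,0)$.

By the inverse function theorem, there is a neighbourhood $\mathcal N$ of $V$ in $C^1(\Ov)$ with the following property. For each $v\in\mathcal N$ there is a point $(x_1,a)$ close to $(x_0,0)$ such that $b_j-v_j(x_1)=a$ for all $j\in J$. If $\mathcal N$ is small, then
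\[ \max_{j\in J}(b_j-v_j(x))\ge a+c|x-x_1|\qquad\mbox{in }\Ov. \]
Near $x_0$ this follows from the bound on the gradients, and away from $x_0$ it follows from $S<S(x_0)$. Writing $\rho(x)=a_++|x-x_1|$, we conclude that
\begin{equation}\label{cone}
d(v)\le C\rho,\qquad\mbox{and}\qquad d(v)\ge c\rho\quad\mbox{if }a>0.
\end{equation}
In $\R^4$ we have $-\Delta(a^2+|x|^2)^{-1/2}\ge(a^2+|x|^2)^{-3/2}$, and $|x|^{-1}\in L^3_{\rm loc}$. So for $a>0$,
\begin{equation}\label{green}
\G[\rho^{-3}]\le C\rho^{-1},\qquad\G[\rho^{-1}]\le C.
\end{equation}

Step 2. We define the system. Let $\vartheta$ be smooth, concave and nondecreasing, with $\vartheta(s)=s$ for $s\le1$ and $\vartheta$ constant for $s\ge2$. Let $\varsigma$ be smooth and convex, with $\varsigma=1$ on $[0,1]$ and $\varsigma(s)=s/2$ for $s\ge3$. For $(v,w)\in[0,\infty)^6\times[0,\infty)$ put
\[
\Phi_0=Me^{Mw}\,\vartheta\Big(\frac{d(v)^{-2}}{Me^{Mw}}\Big),\qquad\Phi=\Phi_0\,\varsigma\Big(\frac{|v|^2+w^2}{M\Phi_0}\Big),
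\]
where $d^{-2}=\infty$ if $d=0$. The function $\Phi$ is positive and $C^2$. It is nondecreasing in each variable, since $\vartheta-s\vartheta'\ge0$ and $\varsigma-s\varsigma'\ge0$. It satisfies
\[ \Phi\ge\min\{d^{-2},Me^{Mw}\},\qquad\Phi\ge\frac{|v|^2+w^2}{2M}, \]
and it equals $d(v)^{-2}$ on the relatively open set
\[ \mathcal R:=\Big\{\frac{|v|^2+w^2}M<d(v)^{-2}<Me^{Mw}\Big\}. \]
Our system, with zero boundary values, is
\begin{equation}\label{sys}
\begin{aligned}
-\Delta v_1&=\lambda\Big(8+\frac{\kappa w}{1+w}\Big),&\qquad-\Delta v_2&=\lambda(1+v_1),\\
-\Delta v_k&=\lambda G_k(v_1,v_2)\quad(3\le k\le6),&\qquad-\Delta w&=\lambda\Phi(v,w).
\end{aligned}
\end{equation}
For large $M$ the origin lies in $\mathcal R$, so $\partial\Phi/\partial v_j>0$ there for $j\in J$. Thus $w$ acts on $v_1$, $v_1$ acts on $v_2$, $v_2$ acts on each $v_k$, and each $v_k$ acts on $w$. Hence $(M)$ holds.

From now on $1-\kappa\le\lambda\le1$. The first six equations are triangular and $0\le w/(1+w)\le1$. Therefore every classical solution satisfies $\|v-V\|_{C^1}\le C\kappa$, and so $v\in\mathcal N$ if $\kappa$ is small.

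Step 3. We claim the following for large $M$. If $v\in\mathcal N$, and $w\in C^2(\Ov)$ is nonnegative with $-\Delta w\ge\frac12\min\{d(v)^{-2},Me^{Mw}\}$, then
\begin{equation}\label{claim}
a>0\qquad\mbox{and}\qquad Me^{Mw}>d(v)^{-2}\quad\mbox{in }\Ov .
\end{equation}
By \eqref{cone} we may fix $K\ge1$ such that $\rho^2\le Kd(v)^2$ whenever $a>0$. It suffices to show that
\[ \Sigma:=\{x\in\Ov:Me^{Mw}\rho^2\le K\} \]
is empty, since $x_1\in\Sigma$ when $a\le0$. Suppose not, and let $\bar x$ maximize $\rho$ on $\Sigma$. Then $\bar\rho:=\rho(\bar x)\le(K/M)^{1/2}$. Also $\bar\rho>0$, because $\Sigma$ contains a neighbourhood of $x_1$ when $a\le0$.

Let $r_0=\delta(x_0)/4$, so that $\bar\rho<r_0$ for large $M$. If $\bar\rho<|y-x_1|<r_0$, then $y\notin\Sigma$ and $\rho(y)\le2|y-x_1|$. By \eqref{cone}, $-\Delta w(y)\ge c|y-x_1|^{-2}$ at such points. The Green function at $(\bar x,y)$ is also at least $c|y-x_1|^{-2}$. Integrating, we get $w(\bar x)\ge c\log(r_0/\bar\rho)$. Thus, for large $M$,
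\[ Me^{Mw(\bar x)}\bar\rho^2\ge M(r_0/\bar\rho)^{cM}\bar\rho^2\ge Mr_0^2>K. \]
This contradicts $\bar x\in\Sigma$ and proves the claim.

Next, for $v\in\mathcal N$ with $v\ge0$ and $a>0$, put $\tilde w=\lambda\G[d(v)^{-2}]$. The claim applies to $\tilde w$. By \eqref{cone} and \eqref{green}, we also have $|v|+\tilde w\le C/d(v)$. So for large $M$,
\begin{equation}\label{inR}
(v,\tilde w)\ \mbox{ takes its values in }\mathcal R.
\end{equation}

Step 4. We show that $1-\kappa\le\lambda^*\le1$. A classical solution with $\lambda=1$ would satisfy $v\ge V$, and hence $d(v(x_0))=0$. This contradicts \eqref{claim}, so $\lambda^*\le1$.

For $\lambda=1-\kappa$, let $v\in\mathcal N$ solve the first six equations of \eqref{sys} with $w/(1+w)$ replaced by $1$. Then $v<V$ in $\Omega$. If $a\le0$, we would have $V_j(x_1)>b_j$ for all $j\in J$, and so $S(x_1)>S(x_0)$, which is impossible. Hence $a>0$. By \eqref{inR}, $(v,\tilde w)$ is a supersolution, so $\lambda^*\ge1-\kappa$.

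Step 5. Suppose that the extremal solution $(v,w)$ is bounded. It is then the minimal classical solution for $\lambda=\lambda^*$. By \eqref{claim}, $a>0$ and $\Phi(v,w)\ge d(v)^{-2}$, so $w\ge\tilde w$. By \eqref{inR}, $(v,\tilde w)$ is a supersolution, and minimality gives $w=\tilde w$. Hence $\Phi=d^{-2}$ near the range of $(v,w)$.

Let $(\dot v,\dot w)$ solve the linearized system with zero boundary values. Then $|\Delta\dot w|\le C\rho^{-3}\|\dot v\|_\infty$, and \eqref{green} gives $|\dot w|\le C\rho^{-1}\|\dot v\|_\infty$. Since $|\Delta\dot v_1|\le\kappa|\dot w|$, the triangular structure and \eqref{green} give
\[ \|\dot v\|_\infty\le C\|\dot v_1\|_\infty\le C\kappa\|\dot v\|_\infty . \]
For small $\kappa$ this forces $(\dot v,\dot w)=0$. By the Fredholm alternative and the implicit function theorem, \eqref{sys} has classical solutions for some $\lambda>\lambda^*$. They are positive because the right-hand sides are. This contradicts the definition of $\lambda^*$. \hfill$\Box$

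\section{Explicit nonlinearities}

We turn to the Gelfand system with $m$ equations,
\[
(E)_\Lambda\qquad-\Delta u_i=\lambda_ie^{u_{i+1}}\ \mbox{ in }\Omega,\qquad u_i=0\ \mbox{ on }\pOm,\qquad i\in\mathbb Z/m\mathbb Z.
\]
It satisfies $(M)$ and its nonlinearities are convex. For $m=1$ and $m=2$, its extremal solutions are bounded when $N\le9$ \cite{CR,DFS,DG}.

\begin{thm}\label{gelfand}
There is an integer $m_0$ such that the following holds for every $m\ge m_0$.
\begin{enumerate}
\item If $N\le4$, every extremal solution of $(E)_\Lambda$ in every smooth bounded convex domain is bounded.
\item If $N\ge5$, there is an extremal solution of $(E)_\Lambda$ in the unit ball such that $u_i^*(x)=-2\log|x|+O(1)$ for all $i$.
\end{enumerate}
\end{thm}

\begin{remark}\rm
For $5\le N\le9$ the homogeneous singular solution is unstable, so another one is needed. We construct a wave which travels around the cycle of components and is periodic in $\log|x|$. At any given scale, only a few components vary appreciably. Heuristically, a perturbation is handed inwards from one component to the next and grows like $|x|^{-2}$, while its effect on larger scales decays like $|x|^{2-N}$. The decay wins when $N>4$. The profile of the wave solves a variant of Wright's delay equation, for which the use of fixed point theorems to find periodic solutions goes back to Jones \cite{Jones}.
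\end{remark}

In the next two lemmas $N\ge5$, $n=N-2$, and the constants $c,C$ depend only on $N$. We put
\[
\mathcal AQ(t)=\int_{-\infty}^te^{-n(t-s)}Q(s)\,ds,\qquad
E(t)=\begin{cases}1,&t\le0,\\ \exp(-c_0e^{2t/3}),&t>0,\end{cases}\qquad c_0=e^{-n-5}.
\]

\begin{lemma}\label{wave}
For every large $m$ there are $\tau>0$ and a smooth positive function $P$ on $\R$, of period $L=m\tau$, such that
\begin{equation}\label{delay}
(\log P)'=2-\mathcal A[P(\cdot-\tau)],\qquad\quad P(t)\le e^{2\tau+2t}E(t)\quad\mbox{for }3\tau-L<t\le3\tau .
\end{equation}
Moreover $\tau\to\infty$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Consider the closed convex set
\[
\mathcal K=\big\{p\in L^1(\R):\ 0\le p\le e^{2t}E(t)\mbox{ on }\R,\ \ p\ge e^{2t-1}\mbox{ on }[-\log m,0]\big\}.
\]
For $p\in\mathcal K$ we have $c\le\int p\le C$. So for large $m$ the equation
\[ e^{2\tau}\int_\R p=2nm\tau \]
has a unique root $\tau=\tau(p)>1$. It depends continuously on $p$, and $\tau/\log m\to\frac12$ uniformly on $\mathcal K$ as $m\to\infty$. With $L=m\tau$, we may assume that $\tau+2\le\log m<L-3\tau$. Define
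\[
Q_0(t)=e^{2\tau}p(t-\tau),\qquad Q(t)=\sum_{k\in\mathbb Z}Q_0(t-kL),\qquad W(t)=\int_{3\tau-L}^t\mathcal AQ,
\]
and
\[ \mathcal Tp=e^{2t-W(t)}\,\mathbf 1_{(3\tau-L,\,3\tau]}. \]
The function $Q$ is $L$-periodic, with integral $2nL$ over a period. Hence $W$ is increasing, $W(3\tau-L)=0$ and $W(3\tau)=2L$.

We check that $\mathcal Tp\in\mathcal K$. Since $Q_0\le e^{2t}$ and $\int e^{ns}p\,ds\le C$, we have
\[ \mathcal AQ_0(t)\le\frac{e^{2t}}N,\qquad\mathcal AQ_0(t)\le Ce^{N\tau-nt}. \]
The translates of $(3\tau-L,0)$ by multiples of $L$ are disjoint and avoid $(0,3\tau)$. Therefore, for large $m$,
\[
W(0)\le\int_{-\infty}^0\mathcal AQ_0+\int_{3\tau}^\infty\mathcal AQ_0\le\frac1{2N}+Ce^{(2-2n)\tau}\le1 .
\]
This gives the required bounds on $\mathcal Tp$ for $t\le0$.

For $-2\le s\le\tau$ we have $Q_0(s)\ge e^{2s-1}$. Integrating over $[t-1,t]$, we first get $\mathcal AQ(t)\ge e^{-n-3}e^{2t}$ for $-1\le t\le\tau$. Integrating once more, we get $W(t)\ge c_0e^{2t}$ for $0\le t\le\tau$. Hence $W(t)\ge W(t/3)\ge c_0e^{2t/3}$ for $0\le t\le3\tau$, which is the required bound for $t>0$.

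Now fix $m$. The map $\mathcal T$ is continuous in $L^1$. The functions $\mathcal Tp$ are supported in a fixed interval and have uniformly bounded variation, so $\mathcal T(\mathcal K)$ is precompact. By Schauder's theorem there is a fixed point $p$. Put $P(t)=e^{2\tau}\sum_kp(t-kL)$. Then $Q=P(\cdot-\tau)$, and $\log P=2\tau+2t-W(t)$ on $(3\tau-L,3\tau]$. The values at the two endpoints agree because $W(3\tau)=2L$. Thus $P$ is continuous and satisfies \eqref{delay}, and the equation shows that it is smooth.
\end{proof}

Write $t=\log|x|$, so that $|x|^2\Delta=\partial_t^2+n\partial_t$ on radial functions, and define
\[ U_i(x)=\log P(t-i\tau)-2t . \]
Then $U_{i+m}=U_i$ and $\partial_tU_i=-\mathcal A[P(\cdot-(i+1)\tau)]<0$. Since $(\partial_t+n)\mathcal AQ=Q$, we get
\begin{equation}\label{sing}
-\Delta U_i=|x|^{-2}P(t-(i+1)\tau)=e^{U_{i+1}}\qquad\mbox{in }\R^N\setminus\{0\}.
\end{equation}
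The next lemma shows that this singular solution is strictly stable.

\begin{lemma}\label{strict}
For every large $m$ there are smooth positive functions $\zeta_i$ on $\R^N\setminus\{0\}$, $i\in\mathbb Z/m\mathbb Z$, such that $|x|^{5/2}\zeta_i$ is bounded away from $0$ and
\[ -\Delta\zeta_i\ge2e^{U_{i+1}}\zeta_{i+1}. \]
\end{lemma}

\begin{proof}
Let $z_0(s)=(e^{s/4}+e^{11s/4})^{-1}$. The function $\beta=-z_0'/z_0$ is increasing, with values in $(\frac14,\frac{11}4)$. Since $n\ge3$,
\[ -z_0''-nz_0'=\big(\beta'+\beta(n-\beta)\big)z_0\ge\tfrac12z_0 . \]
The series
\[ z(s)=\sum_{k\in\mathbb Z}e^{-5kL/2}z_0(s-kL) \]
converges with its derivatives, because $\frac14<\frac52<\frac{11}4$. It satisfies
\[ -z''-nz'\ge\tfrac12z,\qquad z(s+L)=e^{-5L/2}z(s),\qquad z(s-\tau)\le e^{11\tau/4}z(s). \]
Put $\zeta_i(x)=e^{-5i\tau/2}z(t-(i+1)\tau)$. Then $\zeta_{i+m}=\zeta_i$, and $|x|^{5/2}\zeta_i$ is positive and periodic in $t$. In view of \eqref{sing}, it remains to prove that
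\[ R(s):=P(s)\frac{z(s-\tau)}{z(s)}\le\frac14e^{5\tau/2}. \]
Since $R$ is $L$-periodic, we may assume that $3\tau-L<s\le3\tau$.

If $s\le-2\tau$, then $P(s)\le e^{-2\tau}$ by \eqref{delay}, and so $R(s)\le e^{3\tau/4}$.

Suppose that $-2\tau\le s\le3\tau$. On $[-3\tau,3\tau]$, the terms of $z$ with $k\ne0$ add up to at most $Ce^{9\tau-L/4}$, while $z_0\ge\frac12e^{-9\tau}$. Since $L=m\tau$, we have $z\le2z_0$ on this interval for large $m$. Hence $z(s-\tau)\le2e^{(\tau-s)/4}$. Using also $z(s)\ge z_0(s)$ and \eqref{delay}, we find
\[ R(s)\le2e^{9\tau/4}\,e^{2s}E(s)\,(1+e^{5s/2})\le Ce^{9\tau/4}. \]
In both cases the bound follows, because $\tau\to\infty$ as $m\to\infty$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{gelfand}.}
Part (1) follows from Theorems \ref{three} and \ref{four}. If $N\ge10$, take all the $\lambda_i$ equal. The minimal solutions then have equal components, and (2) follows from the scalar result \cite{JL}.

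So let $5\le N\le9$, and take $m_0$ so large that Lemmas \ref{wave} and \ref{strict} hold in these five dimensions for all $m\ge m_0$. Put
\[ u_i=U_i-U_i|_{\partial B_1},\qquad\lambda_i=\exp\big(U_{i+1}|_{\partial B_1}\big). \]
Then $u_i\ge0$ in $B_1$, $u_i=-2\log|x|+O(1)$ and $|\nabla u_i|=O(1/|x|)$. By \eqref{sing}, $u$ is a weak solution of $(E)_\Lambda$ in $B_1$. We show that it is the extremal solution on the ray through $\Lambda$. This adapts the principle of Brezis and V\'azquez \cite{BV} that a singular stable solution is extremal.

First we prove a comparison statement. Let $\bar u\ge0$ be continuous in $\overline{B_1}\setminus\{0\}$ and $C^2$ in $B_1\setminus\{0\}$, with $-\Delta\bar u_i\ge\lambda_ie^{\bar u_{i+1}}$ there. We claim that $\bar u\ge u$. Otherwise
\[ K:=\max_i\ \sup_{B_1\setminus\{0\}}\frac{u_i-\bar u_i}{\zeta_i}>0 . \]
Since $u_i/\zeta_i\to0$ at the origin and $u_i=0$ on $\partial B_1$, the value $K$ is attained for some $i$ at a point of $B_1\setminus\{0\}$. At that point, convexity of the exponential and Lemma \ref{strict} give
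\[
0\le-\Delta(u_i-\bar u_i-K\zeta_i)\le e^{U_{i+1}}(u_{i+1}-\bar u_{i+1})-2Ke^{U_{i+1}}\zeta_{i+1}\le-Ke^{U_{i+1}}\zeta_{i+1}<0,
\]
which is absurd. As $u$ is unbounded, it follows that $(E)_{\mu\Lambda}$ has no classical solution for $\mu\ge1$.

For $0<\mu<1$, the function $\mu u$ is a weak supersolution of $(E)_{\mu\Lambda}$. Moreover $e^{\mu u_i}=O(|x|^{-2\mu})$ belongs to $L^s(B_1)$ for some $s>N/2$. The monotone iteration from $0$ is therefore uniformly bounded, and it converges to a classical minimal solution lying below $\mu u$.

Hence the extremal parameter on the ray is $\mu=1$, and $u^*\le u$. In particular $u^*$ is locally bounded away from the origin, so it solves $(E)_\Lambda$ classically there. The comparison statement gives $u^*\ge u$, and so $u^*=u$. \hfill$\Box$

\end{document}
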